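\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\Pb{\mathbb P}
\newcommand\Hb{\mathbb H}
\newcommand\Kb{\mathbb K}
\newcommand\Var{\mathrm{Var}}
\newcommand\ps[2]{\langle#1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Lasso in infinite dimension: optimal rates in functional additive and single-index regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A real response depends on a few of many functional covariates, each Gaussian with covariance eigenvalues of order $k^{-2\gamma}$. We first determine the minimax prediction rate in the nonparametric additive model of regularity $b$: it is $(\log n)^{-b(2\gamma+1)}$. For a Lipschitz functional of a Brownian motion this is $(\log n)^{-3}$, whereas small ball probabilities suggest $(\log n)^{-1}$. No local averaging estimator attains this rate. An unprojected Group-Lasso with one fixed kernel attains it, with no restricted eigenvalue condition and no knowledge of the design or of the regularity. We then turn to single-index models, which were introduced to obtain polynomial rates. Under the hardness of Learning With Errors, no polynomial-time estimator has a uniform polynomial rate in these models. Under its exponential hardness, the best polynomial-time rate is the nonparametric one, up to a power of $\log\log n$. The same barrier holds for variable selection.
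\end{abstract}

\section{Introduction}

Many data sets record, for each individual, a response together with a collection of curves. Functional data analysis treats each curve as a random element of a Hilbert space \citep{RS05,FV06}. When the curves are numerous, one wants both to predict the response and to find the few curves that matter.

Let $\mathbf X=(X^1,\dots,X^p)$, where $X^j$ takes values in a separable Hilbert space $\Hb_j$. We observe $n$ independent copies of $\mathbf X$ and
\begin{equation}\label{eq:model}
Y_i=F(\mathbf X_i)+\varepsilon_i,\qquad F(\mathbf x)=\sum_{j=1}^pF_j(x^j).
\end{equation}
The $\varepsilon_i$ are i.i.d.\ $\mathcal N(0,\sigma^2)$ and independent of the design. At most $s$ of the $F_j$ are nonzero.

The linear case $F_j=\ps{\beta_j}{\cdot}$ is studied by \citet{R19}, who minimizes a Group-Lasso criterion directly on the infinite-dimensional product space and shows that the restricted eigenvalue condition fails there (see also \citealp{GLH23}). That paper closes by pointing to two nonlinear models. In the \emph{additive model} the $F_j$ are arbitrary regular functionals, and rates are expected to be logarithmic. In the \emph{additive single-index model}, meant to avoid this curse of dimensionality, $F_j=g_j(\ps{\beta_j}{\cdot})$ with $g_j$ unknown.

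For the first model, even with $p=1$, the classical theory rests on local averaging and on small ball probabilities \citep{FV06,BCG10,CR16}. These probabilities determine the optimal \emph{pointwise} rate \citep{M12}. For the prediction error, \citet{M16} obtains optimal rates for the worst design on a set of given metric entropy. For a Brownian design, \citet{BK21} use Wiener chaos expansions, on classes defined through the kernels of the expansion. In operator learning, \citet{AGM24} approximate Lipschitz maps by Hermite polynomials. \citet{AMP25} give minimax bounds which nearly match for exponentially decreasing eigenvalues, but not for polynomially decreasing ones. To our knowledge, the minimax prediction rate was unknown even for a Lipschitz functional of one Brownian motion.

For the second model, \citet{CHM11} prove polynomial rates, and \citet{FJR15} and \citet{NAV21} treat sparse versions. These estimators minimize nonconvex criteria. Estimators of the index that are known to be computable rely on a restriction on the link, such as $\E g'(\ps{\beta}{X})\ne0$ \citep{BMS25}. In high but finite dimension, with an isotropic design, periodic links are known to be hard to learn under lattice assumptions \citep{BRST21,SZB21,LZZ25}. These results do not give rates of convergence for a fixed functional design.

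We study a single estimator. Let $\Kb_j$ be the reproducing kernel Hilbert space on $\Hb_j$ of the kernel
\begin{equation}\label{eq:kernel}
K(x,x')=1-\sqrt{1-e^{-\|x-x'\|^2}}=\sum_{\ell\ge1}w_\ell e^{-\ell\|x-x'\|^2},\qquad w_\ell=\frac{\binom{2\ell}{\ell}}{(2\ell-1)4^\ell}\ge\frac1{4\ell^{3/2}}.
\end{equation}
With $\lambda=n^{-1/8}$, set $\widehat F(\mathbf x)=\sum_j\widehat f_j(x^j)$, where
\begin{equation}\label{eq:lasso}
\widehat{\mathbf f}\in\arg\min_{\mathbf f\in\Kb_1\times\dots\times\Kb_p}\Big\{\frac1n\sum_{i=1}^n\Big(Y_i-\sum_{j=1}^pf_j(X_i^j)\Big)^2+2\lambda\sum_{j=1}^p\|f_j\|_{\Kb_j}\Big\}.
\end{equation}
This is the unprojected criterion of \citet{R19} for the covariates $K(X_i^j,\cdot)$. It is also a multiple kernel learning criterion \citep{B08,KY10}.

\subsection*{Contribution of the paper}

We answer two questions. How severe is the curse of dimensionality for prediction? How much of it does the single-index structure remove, if the estimator has to be computed? Both answers are given by
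\[
r_n=(\log n)^{-b(2\gamma+1)}.
\]
Section~\ref{sec:curse} shows that local averaging cannot reach $r_n$. Section~\ref{sec:additive} proves that $r_n$ is the minimax rate in the additive model, and that \eqref{eq:lasso} attains it under any dependence between the covariates. These results are unconditional. Section~\ref{sec:index} proves, under a standard assumption from lattice cryptography, that $r_n$ is also the best polynomial-time rate in the single-index model, up to a power of $\log\log n$. Thus an estimator that ignores the index structure is essentially optimal among computable ones. All proofs are in the appendix.

\subsection*{Notations}

We write $\|\cdot\|$ for Hilbert and Euclidean norms, $\|\cdot\|_2$ for the $L^2$ norm under the law of the design, and $\|\cdot\|_n$ for its empirical version. For $\mathbf f=(f_1,\dots,f_p)$, let $\|\mathbf f\|_1=\sum_j\|f_j\|_{\Kb_j}$.

When a single covariate is involved, we drop the index $j$. Its covariance operator $\Gamma$ has eigenvectors $e_k$ and nonincreasing eigenvalues $\mu_k$. Its \emph{scores} are $\xi_k=\mu_k^{-1/2}\ps{X}{e_k}$.

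The parameters $s$, $\sigma>0$, and $b,\gamma,c_0$ below are fixed, and $\log p\le n^{1/4}$. The positive constants $c,C$ depend only on these parameters and, in Theorem~\ref{thm:comp}, on the constant of the hardness assumption. Statements involving $n$ are for $n$ large enough.

\section{Discussion on the curse of dimensionality}\label{sec:curse}

\subsection{Assumptions and regularity classes}

\noindent$(H_\gamma)$ Each $X^j$ is centered Gaussian, and $c_0^{-1}k^{-2\gamma}\le\mu_k^{(j)}\le c_0k^{-2\gamma}$ for all $j,k$, where $\gamma>1/2$.

\medskip

Nothing is assumed on the joint law of the covariates. In $\mathbb L^2([0,1])$, the Brownian motion, the Brownian bridge and the Ornstein--Uhlenbeck process satisfy $(H_\gamma)$ with $\gamma=1$.

Let $b\ge1$ be an integer. The class $\mathcal F_b$ consists of the continuous $F:\Hb\to\R$ whose restriction to every finite-dimensional subspace has weak derivatives satisfying
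\[
\|D^lF\|_{HS}^2=\sum_{k_1,\dots,k_l}(\partial_{k_1}\cdots\partial_{k_l}F)^2\le1\quad\text{a.e.},\qquad l=0,\dots,b,
\]
in orthonormal coordinates. In particular, $\mathcal F_1$ is the class of $1$-Lipschitz functionals bounded by $1$. The single-index class is
\[
\mathcal I_b=\big\{g(\ps{\beta}{\cdot}):\ \|\beta\|\le1,\ \|g^{(l)}\|_\infty\le1\text{ for }l=0,\dots,b\big\}\subset\mathcal F_b.
\]
We denote by $\mathcal F_b(s)$ and $\mathcal I_b(s)$ the sets of sums \eqref{eq:model} with at most $s$ nonzero components, taken in $\mathcal F_b$ and $\mathcal I_b$ respectively.

\subsection{Local averaging estimators are not optimal}

Under $(H_\gamma)$ one has $-\log\Pb(\|X\|\le h)\asymp h^{-2/(2\gamma-1)}$. This leads to the classical rate $(\log n)^{-(2\gamma-1)}$ for Lipschitz functionals. The next lemma covers Nadaraya--Watson and nearest neighbor estimators, for any semi-metric and bandwidth chosen from the design.

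\begin{lemma}\label{lem:local}
Suppose $p=1$ and $(H_\gamma)$. Let $\widetilde F(x)=\sum_iW_i(x)Y_i$, where the weights depend only on $x,X_1,\dots,X_n$ and $\sum_i|W_i(x)|\le1$. Then, for every $b$,
\[
\sup_{F\in\mathcal I_b}\E\|\widetilde F-F\|_2^2\ge c(\log n)^{-2\gamma}.
\]
\end{lemma}

\paragraph{Example: Brownian covariates.} For $\gamma=b=1$, our results on the squared prediction error read as follows.
\begin{center}
\begin{tabular}{|l|l|}
\hline
Local averaging & at least $c(\log n)^{-2}$\\
Additive model, minimax rate & $\asymp(\log n)^{-3}$\\
Single-index model, polynomial time (conditional) & $(\log n)^{-3+o(1)}$\\
Single-index model, unlimited time & at most $Cn^{-1/2}$\\
\hline
\end{tabular}
\end{center}

\section{Prediction error in the additive model}\label{sec:additive}

\subsection{Approximation in the kernel space}

The main step is an approximation result, valid for every Gaussian measure.

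\begin{proposition}\label{prop:approx}
Let $X$ be centered Gaussian in $\Hb$. Let $t>0$ and let $m\ge1$ be an integer such that
\[
128\log\det(I+\Gamma/t)\le m\le1/t.
\]
For every $F\in\mathcal F_b$ there exists $f\in\Kb$ with
\[
\|f\|_{\Kb}\le6t^{-1}e^{17m}\qquad\text{and}\qquad\|F-f\|_2^2\le C_b\big((t/m)^b+e^{-m/(128b)}\big),
\]
where $C_b$ depends only on $b$.
\end{proposition}

The proof, in Section~\ref{proof:approx}, builds $f$ from Gaussian bumps of width of order $\sqrt t$. A signed combination of these bumps resolves $F$ at the finer scale $\sqrt{t/m}$, at the price of a norm $e^{O(m)}$. With $n$ observations we can afford $m\asymp\log n$.

\subsection{Convergence rates}

\begin{theorem}\label{thm:upper}
Under $(H_\gamma)$, the estimator \eqref{eq:lasso} satisfies
\[
\sup_{F\in\mathcal F_b(s)}\E\|\widehat F-F\|_2^2\le Cr_n.
\]
\end{theorem}

The estimator does not use $b$, $\gamma$, $s$, $\sigma$ or the covariance operators. No restricted eigenvalue condition is needed: without it the stochastic error is still a negative power of $n$, hence negligible. A condition on the dependence is needed only to identify the components.

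\begin{corollary}[Variable selection]\label{cor:selection}
Suppose moreover that, for some $\kappa\in(0,1]$ and all bounded $f_1,\dots,f_p$,
\[
\Var\Big(\sum_jf_j(X^j)\Big)\ge\kappa\sum_j\Var f_j(X^j).
\]
Let $F\in\mathcal F_b(s)$ and $\Delta\in[r_n,1]$, and suppose that every nonzero $F_j$ satisfies $\Var F_j(X^j)\ge\Delta$. Let $\widehat J$ be the set of $j$ for which the empirical variance of $\widehat f_j$ exceeds $\Delta/4$. Then $\widehat J=\{j:F_j\neq0\}$ with probability at least $1-Cr_n/(\kappa\Delta)$.
\end{corollary}

The matching lower bound holds for each design, even when its law is known.

\begin{theorem}\label{thm:lower}
For every design satisfying $(H_\gamma)$,
\[
\inf_{\widetilde F}\sup_{F\in\mathcal F_b(1)}\E\|\widetilde F-F\|_2^2\ge cr_n,
\]
where the infimum is over all estimators.
\end{theorem}

The proof, in Section~\ref{proof:lower}, replaces the usual disjoint balls by a random partition of unity. It is a smooth relative of the random polytope of \citet{N03}, used in learning theory by \citet{KOS08}. We analyze it as a random energy model \citep{D81}.

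\section{Computing estimators in the single-index model}\label{sec:index}

\subsection{Unlimited computation}

If computation is free, the index structure removes the curse of dimensionality, as shown by \citet{CHM11}. Here is a simple version for our classes, with an exponent that we have not optimized.

\begin{proposition}\label{prop:exhaustive}
For every design satisfying $(H_\gamma)$, some estimator has risk at most $Cn^{-1/2}$ on $\mathcal I_b(s)$.
\end{proposition}

\subsection{Computational assumptions and definitions}

An estimator has running time $T\ge n$ if it computes its prediction at a new point in $T$ steps. It may be randomized, may depend arbitrarily on $n$ and on the law of the design, and reads the curves through their scores. As is customary, we describe reductions in exact arithmetic. They use only elementary functions and draws from explicit one-dimensional laws, for which a precision of $\mathrm{poly}(T)$ bits suffices.

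By the representer theorem, \eqref{eq:lasso} is a second-order cone program in $O(np)$ variables. Theorem~\ref{thm:upper} remains true if it is solved within $1/n$ and if only the first $n$ scores of each curve are used (Section~\ref{proof:upper}). So $\widehat F$ has running time polynomial in $n$ and $p$.

Let $\mathbb T=\R/\mathbb Z$, let $q$ be the smallest prime larger than $d^4$, and let $\nu_0=d^{-3}$. The \emph{Learning With Errors} problem $\mathrm{LWE}_d$ is to distinguish i.i.d.\ uniform pairs in $\mathbb Z_q^d\times\mathbb T$ from pairs
\[
\big(a_i,\ \ps{a_i}{v}/q+\nu_0g_i\bmod1\big).
\]
Here the secret $v$ and the $a_i$ are uniform in $\mathbb Z_q^d$, the $g_i$ are standard normal, and all are independent. The \emph{advantage} of a test is the absolute difference between its acceptance probabilities in the two cases. Tests may be non-uniform, and the number of pairs is limited only by their running time.

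\medskip

\noindent$(H_{LWE}^{poly})$ For every $A$ and all large $d$, no test running in time $d^A$ has advantage at least $d^{-2}$ for $\mathrm{LWE}_d$.

\medskip

\noindent$(H_{LWE}^{exp})$ The same holds for time $2^{c_1d}$, for some $c_1>0$.

\medskip

The first assumption is the basis of lattice cryptography and is supported by a reduction from worst-case lattice problems \citep{Reg09}. The second says that the known algorithms, which take time $2^{\Theta(d)}$ \citep{HKM18}, are optimal up to the constant in the exponent.

We also use the continuous version of \citet{BRST21}. Given $\nu>0$ and a random vector $\omega\in\R^m$, drawn once, the \emph{phase problem} is to distinguish pairs
\begin{equation}\label{eq:phase}
\big(\xi_i,\ \phi_i=\ps{\omega}{\xi_i}+\nu g_i\bmod2\pi\big),\qquad\xi_i\sim\mathcal N(0,I_m),
\end{equation}
from pairs in which $\phi_i$ is uniform and independent of $\xi_i$.

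\medskip

\noindent$(H_{CLWE})$ Let $\omega$ be uniform on the sphere of radius $6\sqrt m$ and let $\nu=m^{-2}$. For some $c_1>0$ and all large $m$, no test running in time $2^{c_1m}$ has advantage at least $1/5$ for the phase problem.

\subsection{Lower bound for computable estimators}

\begin{theorem}\label{thm:comp}
Suppose $(H_\gamma)$ and one of the following.
\begin{enumerate}
\item[(i)] $(H_{LWE}^{poly})$ holds, $T$ is polynomial in $n$, and $\Delta=n^{-\eta}$ for a fixed $\eta>0$.
\item[(ii)] $(H_{LWE}^{exp})$ holds, $(\log T)^{b(2\gamma+1)}\le\sqrt n$, and
\[
\Delta=c(\log T)^{-b(2\gamma+1)}(\log\log T)^{-b(2\gamma+2)}.
\]
\item[(iii)] $(H_{CLWE})$ holds, $(\log T)^{b(2\gamma+1)}\le\sqrt n$, and $\Delta=c(\log T)^{-b(2\gamma+1)}$.
\end{enumerate}
Here $c$ is a small enough constant. Then, for $p=1$, every estimator with running time $T$ satisfies
\[
\sup_{F\in\mathcal I_b}\E\|\widetilde F-F\|_2^2\ge\Delta.
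\]
Moreover, for $p=2$ independent covariates, no procedure with running time $T$ finds the relevant covariate with probability at least $3/4$ for all $F\in\mathcal I_b(1)$ with $\Var F(\mathbf X)\ge\Delta$.
\end{theorem}

For polynomial $T$, case (ii) matches Theorem~\ref{thm:upper} and Corollary~\ref{cor:selection} up to a power of $\log\log n$, and case (iii) matches them up to a constant. In both cases a polynomial rate requires time $\exp(n^{c'})$ for some $c'>0$.

The hard links are cosines, as in \citet{SZB21}. To obtain the exact exponent, the hidden dimension must be about $\log n$, so the sample is nearly exponentially large in that dimension. The noise in the phases then cannot be neglected. Lemma~\ref{lem:noise} removes it by deconvolution and produces the Gaussian errors of model \eqref{eq:model}.

\section*{Concluding remarks}

\paragraph{Discussion on the theoretical results.} For Gaussian curves, the prediction rate is much faster than the pointwise rate given by small ball probabilities. It is nevertheless logarithmic, and under the assumptions of Section~\ref{sec:index} it stays logarithmic in the single-index model for all polynomial-time methods. The results are asymptotic and our constants are large. We have not studied a growing sparsity $s$, nor classes defined by operator norms of derivatives when $b\ge2$.

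\paragraph{Discussion on the link function.} Theorem~\ref{thm:comp} concerns the uniform risk, and the hard links depend on $n$. It does not exclude polynomial rates for one fixed link, or under a condition such as monotonicity. It shows that smoothness of the link, however high, cannot replace such a condition.

\paragraph{Discussion on the Gaussian assumption.} Theorem~\ref{thm:upper} uses Gaussianity only through Proposition~\ref{prop:approx}. It therefore holds when the $X^j$ have uniformly bounded densities with respect to laws satisfying $(H_\gamma)$. The optimal rate for other designs is open.

\appendix

\section{Proofs}

The classical results (C1)--(C6) are stated in Appendix~\ref{app:classical}.

\subsection{Proof of Lemma~\ref{lem:local}}

The functionals $F^{(k)}=\sin\ps{\cdot}{e_k}$ belong to $\mathcal I_b$. Let $Z=(\mu_k^{-1/2}F^{(k)})_{k\le m}$, and let $X$ be independent of the sample. The coordinates of $Z(X)$ are independent, symmetric and dominated by the $|\xi_k|$. Hence $\E e^{\ps{u}{Z(X)}}\le e^{\|u\|^2/2}$ for all $u$. Their variances are $(1-e^{-2\mu_k})/(2\mu_k)\in[c_2,1]$ for some $c_2>0$.

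Put $\bar Z=\sum_iW_i(X)Z(X_i)$. Conditioning on $X$,
\[
\E\ps{\bar Z}{Z(X)}\le\E\max_i|\ps{Z(X_i)}{Z(X)}|\le\sqrt{2m\log(2n)}.
\]
So $\E\|Z(X)-\bar Z\|^2\ge c_2m/2$ for $m=\lceil C\log n\rceil$, and some coordinate $k\le m$ contributes at least $c_2/2$. By Jensen's inequality with respect to the noise, the risk at $F^{(k)}$ is at least $c_2\mu_m/2$. \qed

\subsection{Proof of Proposition~\ref{prop:approx}}\label{proof:approx}

\emph{Preliminaries.} Put $\mathsf d=\log\det(I+\Gamma/t)\le m/128$, $\vartheta_k=\min(1,\mu_k/t)$ and $S(\xi)=\sum_k\vartheta_k\xi_k^2$. We have $\sum_k\vartheta_k\le2\mathsf d$, so $\E e^{S/4}=\prod_k(1-\vartheta_k/2)^{-1/2}\le e^{\mathsf d}$. Therefore
\begin{equation}\label{eq:S}
\Pb(S>m/16)\le e^{-m/128},\qquad\Pb(S>24m)\le81^{-m}e^{-m}.
\end{equation}
The same bounds hold for the partial sums of $S$.

We use twice the polynomial
\[
\Phi(u)=\sum_{h=m}^{2m}\binom{2m}{h}u^h(1-u)^{2m-h}=\sum_{h=m}^{2m}a_hu^h.
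\]
It maps $[0,1]$ to $[0,1]$, and $\sum_h|a_h|\le9^m$. For $u\in[e^{-1/8},1]$, a union bound gives
\begin{equation}\label{eq:Phi}
1-\Phi(u)\le\binom{2m}{m}(1-u)^m\le2^{-m}.
\end{equation}

Let $F_0$ be the composition of $F$ with the projection on $e_1,\dots,e_D$, where $\mu_D>0$. Since $F$ is Lipschitz, we can choose $D$ so that $\|F-F_0\|_2^2\le e^{-m}$ and $\mu_k\le t$ for $k>D$. Expand $F_0=\sum_\alpha c_\alpha H_\alpha(\xi)$ in normalized Hermite polynomials, with $\alpha\in\mathbb N^D$. Put
\[
u_k=t/\mu_k,\qquad\Lambda_\alpha=\sum_k\alpha_k\log(1+u_k).
\]

\emph{Step 1: the Hermite tail.} Associate with $\alpha$ the list in which $u_k$ appears $\alpha_k$ times. Let $E_l(\alpha)$ be the sum, over ordered $l$-tuples of distinct positions in this list, of the product of the entries. Differentiation along $e_k$ lowers $\alpha_k$ by one and multiplies by $\sqrt{\alpha_k/\mu_k}$. Hence
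\[
\sum_\alpha c_\alpha^2E_l(\alpha)=t^l\,\E\|D^lF_0\|_{HS}^2\le t^l,\qquad l=0,\dots,b.
\]
Suppose $\Lambda_\alpha>m/8$. If some entry $u$ has $\log(1+u)\ge m/(16b)$, then $1+E_1(\alpha)\ge e^{m/(16b)}$. Otherwise, after the removal of at most $b$ entries, the remaining ones sum to at least $m/16$. Choosing the positions one at a time then gives $E_b(\alpha)\ge(m/16)^b$. As $t\le1$,
\begin{equation}\label{eq:tail}
\sum_{\Lambda_\alpha>m/8}c_\alpha^2\le(16t/m)^b+2e^{-m/(16b)}.
\end{equation}

\emph{Step 2: smoothing.} Let $P_\tau$ be the Ornstein--Uhlenbeck semigroup defined by $P_\tau H_\alpha=e^{-\tau\Lambda_\alpha}H_\alpha$. It is a contraction of $L^2$ and of $L^\infty$. Put
\[
F_1=\Phi(P_{1/m})F_0=P_1G,\qquad G=\sum_ha_hP_{h/m-1}F_0,\qquad\|G\|_\infty\le9^m.
\]
By \eqref{eq:Phi}, $\|F_0-F_1\|_2^2$ is at most $4^{-m}$ plus the right side of \eqref{eq:tail}.

Let $G'=G\,\mathbf 1\{\sum_{k\le D}\vartheta_k\xi_k^2\le24m\}$ and $F_2=P_1G'$. By \eqref{eq:S}, $\|F_1-F_2\|_2^2\le e^{-m}$. Mehler's formula gives, with $\eta\sim\mathcal N(0,I_D)$,
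\begin{equation}\label{eq:mehler}
F_2(x)=\E_\eta\Big[G'(\eta)\prod_{k\le D}M_k(\xi_k(x),\eta_k)\Big],
\end{equation}
where $\rho_k=1/(u_k(2+u_k))\le\mu_k/t$ and
\[
M_k(\xi,\eta)=\sqrt{1+\rho_k}\,\exp\Big(-\frac{\rho_k}2(\xi^2+\eta^2)+\sqrt{\rho_k(1+\rho_k)}\,\xi\eta\Big).
\]

\emph{Step 3: localization in the directions of small variance.} Let $\Pi$ be the projection on the $e_k$ with $\mu_k>t$. Put $\ell_0=\lceil1/(mt)\rceil\le2/(mt)$ and
\[
Q(x)=\exp(-\ell_0\|x-\Pi x\|^2),\qquad f=F_2\,\Phi(Q)=\sum_{h=m}^{2m}a_hF_2Q^h.
\]
Almost surely $\|X-\Pi X\|^2\le tS$, so $Q(X)\ge e^{-1/8}$ when $S\le m/16$. Thus $\|1-\Phi(Q)\|_2^2\le4^{-m}+e^{-m/128}$. Since $|F|\le1$ and $0\le\Phi(Q)\le1$,
\[
\|F-f\|_2\le\|1-\Phi(Q)\|_2+\|F-F_2\|_2.
\]
With Steps 1 and 2, this proves the error bound.

\emph{Step 4: the norm.} Fix $h$ and put $\ell=h\ell_0$, so that $1\le\ell t\le4$. On $\R$, the space with reproducing kernel $e^{-\ell(x-x')^2}$ consists of the functions $e^{-\ell x^2}U(z)$, where $z=\sqrt{2\ell}\,x$ and $U$ is entire and real on $\R$. The squared norm is $\pi^{-1}\int_{\mathbb C}|U|^2e^{-|z|^2}$ \citep{SHS06}. For $U=\exp(\theta z^2/2+\zeta z)$ with $\theta\in(-1,1)$ and $\zeta\in\R$, this Gaussian integral equals
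\begin{equation}\label{eq:fock}
(1-\theta^2)^{-1/2}\exp\big(\zeta^2/(1-\theta)\big).
\end{equation}
The space $\Kb^{(\ell)}$ with kernel $e^{-\ell\|x-x'\|^2}$ on $\Hb$ is the tensor product of $D$ such spaces and of the analogous space on $\{e_1,\dots,e_D\}^\perp$. For fixed $\eta$, the function $Q^h\prod_kM_k(\cdot,\eta_k)$ is an elementary tensor. Its last factor is the kernel centered at $0$, which has norm $1$.

For $k\le D$, put $z=\sqrt{2\ell}\ps{x}{e_k}$ and $\kappa_k=1/(2\ell t(2+u_k))\le1/4$. Then
\[
M_k=\sqrt{1+\rho_k}\,e^{-\rho_k\eta_k^2/2}\exp\big(-\kappa_kz^2/2+\sqrt{\kappa_k(1+\rho_k)}\,\eta_kz\big).
\]
\begin{itemize}
\item If $\mu_k>t$, the $k$-th factor is $M_k$, and $\kappa_k\ge1/24$. By \eqref{eq:fock} with $\theta=1-\kappa_k$, its squared norm is $(1+\rho_k)(\kappa_k(2-\kappa_k))^{-1/2}e^{\eta_k^2}\le5(1+\rho_k)e^{\eta_k^2}$.
\item If $\mu_k\le t$, the factor is $e^{-z^2/2}M_k$, with $\kappa_k\le\vartheta_k/2$ and $\rho_k\le1/3$. By \eqref{eq:fock} with $\theta=-\kappa_k$, its squared norm is at most $(1+\rho_k)e^{\vartheta_k+\vartheta_k\eta_k^2}$.
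\end{itemize}
In both cases the squared norm is at most $(1+\mu_k/t)e^{2\vartheta_k+\vartheta_k\eta_k^2}$. When $G'(\eta)\ne0$, the product over $k$ is at most $e^{5\mathsf d+24m}\le e^{25m}$. By \eqref{eq:mehler}, $F_2Q^h$ has norm at most $9^me^{12.5m}$ in $\Kb^{(\ell)}$.

Finally, by \eqref{eq:kernel}, the norm of $\Kb$ is at most $w_\ell^{-1/2}\le6/t$ times the norm of $\Kb^{(\ell)}$. Summing over $h$ gives $\|f\|_{\Kb}\le6t^{-1}81^me^{12.5m}\le6t^{-1}e^{17m}$. \qed

\subsection{Proof of Theorem~\ref{thm:upper} and Corollary~\ref{cor:selection}}\label{proof:upper}

Under $(H_\gamma)$,
\[
\log\det(I+\Gamma_j/t)\le\int_0^\infty\log(1+c_0x^{-2\gamma}/t)\,dx=Ct^{-1/(2\gamma)}.
\]
Take $m=\lfloor(\log n)/200\rfloor$ and $t=C'm^{-2\gamma}$ with $C'$ large. Then $mt\to0$, and Proposition~\ref{prop:approx} applies to each nonzero $F_j$. We obtain $\mathbf f^\circ$ such that $F^\circ=\sum_jf_j^\circ$ satisfies
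\[
\|\mathbf f^\circ\|_1\le sn^{1/10},\qquad\|F^\circ-F\|_2^2\le Cr_n.
\]

The elements $Z_i^j=K(X_i^j,\cdot)$ have norm $1$. Let $\mathcal A$ be the event on which, for all $j,j'$,
\begin{itemize}
\item $\|n^{-1}\sum_i\varepsilon_iZ_i^j\|\le\lambda/2$;
\item the empirical means of $Z_i^j$ and of $Z_i^j\otimes Z_i^{j'}$ are within $n^{-1/3}$ of their expectations, in Hilbert norm.
\end{itemize}
By (C1), (C2) and $\log p\le n^{1/4}$, we have $\Pb(\mathcal A^c)\le e^{-n^{1/4}}$.

On $\mathcal A$, compare the values of the criterion at $\widehat{\mathbf f}$ and at $\mathbf f^\circ$. The noise term is at most $\lambda\|\widehat{\mathbf f}-\mathbf f^\circ\|_1$, so
\[
\|\widehat F-F\|_n^2+\lambda\|\widehat{\mathbf f}\|_1\le\|F^\circ-F\|_n^2+3\lambda\|\mathbf f^\circ\|_1=:V.
\]
Here $\E V\le Cr_n+3sn^{-1/40}$. The same comparison with $\mathbf f=0$ gives $\|\widehat{\mathbf f}\|_1\le s^2n^{1/8}$. Hence, on $\mathcal A$,
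\[
\|\widehat F-F^\circ\|_2^2\le\|\widehat F-F^\circ\|_n^2+n^{-1/3}\|\widehat{\mathbf f}-\mathbf f^\circ\|_1^2\le4V+4s^4n^{-1/12}.
\]
This gives $\E[\|\widehat F-F\|_2^2\mathbf 1_{\mathcal A}]\le Cr_n$.

In all cases $\|\widehat F\|_\infty\le\|\widehat{\mathbf f}\|_1\le(2\lambda n)^{-1}\sum_iY_i^2$, whose fourth moment is polynomial in $n$. By the Cauchy--Schwarz inequality, $\mathcal A^c$ contributes $o(r_n)$. This proves the theorem.

An optimization error of $1/n$ only adds $1/n$ to each comparison. If only $n$ scores are used, apply Proposition~\ref{prop:approx} to the projected covariates. Since the $F_j$ are Lipschitz, this adds $O(n^{1-2\gamma})$ to the bound on $\|F^\circ-F\|_2^2$, and the rest is unchanged.

For the corollary, Markov's inequality shows that, with the stated probability, $\mathcal A$ holds and $\|\widehat F-F\|_2^2\le\kappa\Delta/16$. Then $\Var(\widehat f_j-F_j)\le\Delta/16$ for all $j$. So $\Var\widehat f_j\le\Delta/16$ if $F_j=0$, and $\Var\widehat f_j\ge9\Delta/16$ otherwise. On $\mathcal A$, the empirical and true variances of $\widehat f_j$ differ by at most $3n^{-1/3}\|\widehat f_j\|_{\Kb_j}^2\le\Delta/8$. \qed

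\subsection{Proof of Theorem~\ref{thm:lower}}\label{proof:lower}

We use functionals of the first covariate only. Let $m=\lceil A\log n\rceil$, with $A$ a large constant, and let $\xi\in\R^m$ be the vector of its first scores. Given $N=2^m$ vectors $\omega_a\in\R^m$, define
\[
\pi_a=\frac{e^{\ps{\omega_a}{\xi}}}{\sum_{a'}e^{\ps{\omega_{a'}}{\xi}}},\qquad\mathsf G=\big(\E_\xi[\pi_a\pi_{a'}]\big)_{a,a'\le N}.
\]

\emph{Step 1: choice of the vectors.} We show that they can be chosen so that, for a universal $c_3>0$,
\begin{equation}\label{eq:partition}
\max_a\|\omega_a\|\le12\sqrt m,\qquad\mathrm{tr}\,\mathsf G\ge1/4,\qquad\|\mathsf G\|_{op}\le e^{-c_3m}.
\end{equation}
Draw them i.i.d.\ from $\mathcal N(0,16I_m)$. The first property fails with probability at most $2^me^{-2m}$.

The event $\|\xi\|\ge\sqrt m/2$ has probability at least $1-e^{-cm}$. Fix such a $\xi$. Then $\ps{\omega_a}{\xi}=\theta g_a$, where $\theta\ge2\sqrt m$ and the $g_a$ are i.i.d.\ standard normal. Gaussian integration by parts gives
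\[
\theta\Big(1-\E_\omega\sum_a\pi_a^2\Big)=\E_\omega\sum_ag_a\pi_a\le\E\max_ag_a\le\sqrt{2m\log2}.
\]
Thus $\E_\omega\sum_a\pi_a^2\ge0.41$, and $\E\,\mathrm{tr}\,\mathsf G\ge0.4$. Since $\mathrm{tr}\,\mathsf G\le1$, the second property holds with probability at least $1/5$.

Because $\log2>1/2$, we have $\Pb(\max_ag_a<\sqrt m)\le e^{-m}$. By Markov's inequality, with probability at least $9/10$ over the $\omega_a$,
\[
\Pb_\xi\big(\max_a\ps{\omega_a}{\xi}<2m\big)\le10(e^{-cm}+e^{-m}).
\]
Fix vectors satisfying this bound and the first two properties. For each $a$ we have $\Pb_\xi(\ps{\omega_a}{\xi}>m)\le e^{-m/288}$, and outside these two events $\pi_a\le e^{-m}$. So $\E\pi_a\le e^{-c_3m}$. The symmetric matrix $\mathsf G$ has nonnegative entries and row sums $\E\pi_a$. The third property follows.

\emph{Step 2: the functionals.} Write $\ps{\omega_a}{\xi(x)}=\ps{\tilde\omega_a}{x}$, where $\|\tilde\omega_a\|\le\Omega:=12\sqrt{c_0}\,m^{\gamma+1/2}$. For $\varsigma\in\{-1,1\}^N$, put
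\[
F_\varsigma=\delta\sum_a\varsigma_a\pi_a,\qquad\delta=\Omega^{-b}/(2^bb!),
\]
so that $\delta^2\asymp r_n$. For tensors $T_a$, let $[T]=\sum_a\pi_aT_a$. Then $D[T]=[T\otimes\tilde\omega]-[T]\otimes[\tilde\omega]$. By induction, $D^lF_\varsigma/\delta$ is a signed sum of at most $2^ll!$ tensor products of such averages, each of Hilbert--Schmidt norm at most $\Omega^l$. Hence $F_\varsigma\in\mathcal F_b$.

\emph{Step 3: conclusion.} Let $\varsigma$ be uniform and fix $f\in L^2$. The function $\Psi(\varsigma)=\|F_\varsigma-f\|_2$ is convex. By \eqref{eq:partition}, it is $L$-Lipschitz with $L=\delta e^{-c_3m/2}$, and $\E\Psi^2\ge\delta^2\,\mathrm{tr}\,\mathsf G\ge\delta^2/4$. By (C3), its median is at least $\delta/2-8L\ge0.4\,\delta$. A second application of (C3) gives, for $A$ large,
\[
\Pb_\varsigma\big(\|F_\varsigma-f\|_2\le\delta/4\big)\le4\exp(-ce^{c_3m})\le e^{-n^2}.
\]
Let $P$ be the joint law of $\varsigma$ and the sample. Let $P'$ be the law under which the sample is generated with $F=0$, independently of $\varsigma$. Then $KL(P,P')\le n\delta^2/(2\sigma^2)$. For any estimator, the event $\|\widetilde F-F_\varsigma\|_2\le\delta/4$ has $P'$-probability at most $e^{-n^2}$. By (C4), its $P$-probability is at most $1/2$. The maximal risk is therefore at least $\delta^2/32$. \qed

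\subsection{Proof of Proposition~\ref{prop:exhaustive}}

Let $\epsilon=n^{-1/4}$. Project $\beta$ on the first $D=\lceil\epsilon^{-1/\gamma}\rceil$ eigenvectors, and round it to an $\epsilon$-net of the unit ball of cardinality at most $(3/\epsilon)^D$. This changes $g(\ps{\beta}{\cdot})$ by $O(\epsilon)$ in $L^2$.

The index leaves $[-B,B]$, with $B=C\sqrt{\log n}$, with probability at most $1/n$. On this interval the links have a uniform $\epsilon$-net of log-cardinality $O(B/\epsilon)$. Since $1/\gamma<2$, the class $\mathcal I_b(s)$ has an $O(\epsilon)$-net in $L^2$, made of functions bounded by $s$, of log-cardinality $O(\log(p+1)+\epsilon^{-2})$. Apply (C5) to this net. \qed

\subsection{Proof of Theorem~\ref{thm:comp}}

\emph{Step 1: from phases to regression.} Consider a phase problem in which $\|\omega\|=W$ is deterministic. Put $\Omega=\sqrt{c_0}\,m^\gamma W$ and $\delta=\Omega^{-b}$, and suppose that
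\begin{equation}\label{eq:cond}
m\ge\log n,\qquad W\ge\sqrt m,\qquad\nu\le1/(4\log n),\qquad\delta\ge n^{-1/3}.
\end{equation}
Then $\delta\le1/\log n$, so Lemma~\ref{lem:noise} applies.

Transform $2n$ pairs $(\xi_i,\phi_i)$ as follows. The curve $X_i$ has first $m$ scores $\xi_i$, and its other scores are drawn independently when they are read. The response $Y_i$ is drawn from $\phi_i$ by Lemma~\ref{lem:noise}. Up to an error $o(1)$ in total variation, we obtain the following.
\begin{itemize}
\item Under \eqref{eq:phase}, given $\omega$, the data follow model \eqref{eq:model} with $F=\delta\cos\ps{\omega}{\xi}$.
\item Under the uniform law, $Y_i=\delta\cos\Theta_i+\varepsilon_i$, with $\Theta_i$ uniform and independent of $X_i$. Indeed, a uniform phase can be written $\Theta_i+\nu g_i$.
\end{itemize}
In the first case $F=g(\ps{\beta}{\cdot})$, where
\[
g(u)=\delta\cos(\Omega u),\qquad\beta=\Omega^{-1}\sum_{k\le m}\omega_k\mu_k^{-1/2}e_k.
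\]
So $F\in\mathcal I_b$. Moreover $\|F\|_2^2\ge\delta^2/2$ and $\Var F\ge\delta^2(1/2-e^{-W^2})\ge\delta^2/3$.

\emph{Step 2: the tests.} Suppose that an estimator has risk at most $\delta^2/1000$ on $\mathcal I_b$. Train it on the first $n$ observations and truncate it to $[-\delta,\delta]$, which does not increase its error at $F$. Accept if
\[
\frac1n\sum_{i=n+1}^{2n}Y_i\widetilde F(X_i)>\frac{\delta^2}5.
\]
Given $\widetilde F$, this statistic has variance $O(\delta^2/n)=o(\delta^4)$. In the uniform case its mean is $0$. In the other case, with probability at least $0.9$ we have $\|\widetilde F-F\|_2\le\delta/10$, and the mean is then at least $0.4\,\delta^2$. The advantage is at least $0.9-o(1)$.

Suppose instead that a selection procedure succeeds with probability at least $3/4$ whenever $\Var F\ge\delta^2/1000$. Choose $j\in\{1,2\}$ uniformly. Use the construction of Step 1 for covariate $j$, and draw the other covariate independently. Accept if the procedure returns $j$. In the uniform case the data are independent of $j$, so the advantage is at least $1/4-o(1)$.

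Either way, we obtain a test for the phase problem with advantage at least $0.24$. Its running time is a fixed polynomial in $T$ and $m$.

\emph{Step 3: choice of the parameters.} It remains, in each case, to find a phase problem that satisfies \eqref{eq:cond}, has $\delta^2/1000\ge\Delta$, and admits no such test. Below, $A$ is a large constant.

In case (iii), take the problem of $(H_{CLWE})$ with $m=\lceil A\log T\rceil$. The test runs in time less than $2^{c_1m}$, and $\delta^2\asymp m^{-b(2\gamma+1)}$.

In cases (i) and (ii), take the problem of Lemma~\ref{lem:lwe}. There $m\asymp d\log d$ and $W=2\pi\sqrt{m\log m}$, so
\[
\delta^2\asymp d^{-b(2\gamma+1)}(\log d)^{-b(2\gamma+2)},\qquad\nu=O(d^{-2}\log d).
\]
The lemma turns our test into a test for $\mathrm{LWE}_d$ with advantage at least $d^{-2}$. In case (ii), take $d=\lceil A\log T\rceil$; the running time is less than $2^{c_1d}$. In case (i), take $d=\lceil n^{\eta'}\rceil$ with $\eta'>0$ small; the running time is polynomial in $d$.

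In all three cases \eqref{eq:cond} holds, $\delta^2/1000\ge\Delta$, and the test contradicts the assumption. \qed

\section{Transformations of samples}

The first lemma inverts a convolution by a signed kernel and checks that the kernel is positive. \citet{LBP24} use this strategy for other models.

\begin{lemma}\label{lem:noise}
Let $\nu\le1/(4\log n)$ and $\delta\le\sigma/(40\sqrt{\log n})$. There is a randomized map $\phi\mapsto Y$ on $\R/2\pi\mathbb Z$, computable in time polynomial in $n$, with the following property. For every $\theta$, if $\phi=\theta+\nu g$ with $g$ standard normal, then the law of $Y$ is within $n^{-3}$ of $\mathcal N(\delta\cos\theta,\sigma^2)$ in total variation.
\end{lemma}

\begin{proof}
By scaling, take $\sigma=1$. Let $\varphi$ be the standard normal density, $B=4\sqrt{\log n}$ and $L=\lfloor4\log n\rfloor$. The target density is $\varphi(y)R_y(\theta)$, where
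\[
R_y(\theta)=\exp\big(\delta y\cos\theta-\tfrac12\delta^2\cos^2\theta\big).
\]
Let $|y|\le B$, so that $\delta|y|\le1/10$. On the strip $|\mathrm{Im}\,\theta|\le1$ we have $|\cos\theta|\le1.55$, hence $|R_y-1|\le1/5$. The $l$-th Fourier coefficient of $R_y-1$ is therefore at most $e^{-|l|}/5$ in modulus.

Let $\mathcal D$ multiply the $l$-th Fourier coefficient by $e^{l^2\nu^2/2}\mathbf 1\{|l|\le L\}$, a factor at most $\sqrt e$. The function $\mathcal DR_y$ is real, and
\[
|\mathcal DR_y-1|\le\frac{\sqrt e}5\sum_le^{-|l|}\le\frac34.
\]
Moreover $\E_g\,\mathcal DR_y(\theta+\nu g)$ is the Fourier sum of $R_y$ of order $L$, which is within $n^{-4}$ of $R_y(\theta)$.

Given $\phi$, draw $Y$ from the density $\varphi(y)\mathbf 1\{|y|\le B\}\mathcal DR_y(\phi)/Z(\phi)$. The normalizing constant is $Z=\mathcal D(1-\tau)$, where
\[
\tau(\theta)=\Pb(|\delta\cos\theta+g|>B)\le n^{-7}.
\]
So $|Z-1|\le(2L+1)\sqrt e\,n^{-7}\le n^{-6}$. After averaging over $g$, the density of $Y$ on $[-B,B]$ is
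\[
(1+O(n^{-6}))\,\varphi(y)\,\big(R_y(\theta)+O(n^{-4})\big).
\]
The total variation error is thus $O(n^{-4})$. The draw is made by rejection from $\varphi$, with acceptance probability bounded below. Stopping after $n$ trials adds an exponentially small error.
\end{proof}

The second lemma is a version of known reductions to binary secrets \citep{Mic18} and to Gaussian samples \citep{GVV22}. We give a proof because we need errors that do not grow with the number of samples.

\begin{lemma}\label{lem:lwe}
Let $m=\lceil d\log_2q\rceil+10$ and $\nu=2\pi(m+1)\nu_0$, and let $\omega$ be uniform on $\{\pm2\pi\sqrt{\log m}\}^m$. For $d$ and $n$ large, a test for this phase problem that uses $2n$ pairs and has advantage at least $0.24$ yields a test for $\mathrm{LWE}_d$ with advantage at least $d^{-2}$. The overhead in running time is polynomial.
\end{lemma}

\begin{proof}
All laws below are those of $10n$ points. Let $\mathsf U_k$ be the law of i.i.d.\ uniform points of $\mathbb T^k$. Let $\mathsf B$ be the law of the points
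\[
\big(x_i,\ \ps{z}{x_i}+(m+1)\nu_0g_i\big)\in\mathbb T^{m+1},
\]
where the $x_i$ are uniform in $\mathbb T^m$ and $z$ is uniform in $\{-1,1\}^m$.

\emph{Lifting to Gaussian vectors.} The density of $\mathcal N(0,\log m)$ modulo $1$ is
\[
\psi(u)=\sum_{l\in\mathbb Z}m^{-2\pi^2l^2}\cos(2\pi lu)\le1+1/m.
\]
Keep a point $(x,y)$ with probability $e^{-1}\prod_k\psi(x_k)\le1$. The average acceptance probability is $1/e$, so at least $2n$ points are kept with probability $1-o(1)$.

For a kept point, draw $w_k\in x_k+\mathbb Z$ with probabilities proportional to $e^{-w_k^2/(2\log m)}$. Then $\xi=w/\sqrt{\log m}$ is exactly $\mathcal N(0,I_m)$. Put $\phi=2\pi y$. Since $z$ is an integer vector, $\mathsf B$ is mapped to \eqref{eq:phase} with $\omega=2\pi\sqrt{\log m}\,z$. The law $\mathsf U_{m+1}$ is mapped to the uniform case. We thus obtain a test between $\mathsf B$ and $\mathsf U_{m+1}$ with advantage at least $0.23$.

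\emph{Several secrets.} For $\nu'\ge\nu_0$, let $\mathsf L_k(\nu')$ be the law of the points $V^\top a_i/q+\nu'g_i\in\mathbb T^k$. Here $V$ is uniform in $\mathbb Z_q^{d\times k}$ and $g_i\sim\mathcal N(0,I_k)$.

A test between $\mathsf L_k(\nu')$ and $\mathsf U_k$ with advantage $\epsilon$ gives a test for $\mathrm{LWE}_d$ with advantage at least $\epsilon/k$. Indeed, replace the coordinates by uniform ones, one at a time; some replacement changes the acceptance probability by at least $\epsilon/k$. Insert the LWE values in that coordinate, with extra noise, and simulate the other coordinates from the $a_i$.

\emph{Comparison of $\mathsf B$ and $\mathsf U_{m+1}$.} Draw $z$, and let $M$ be the integer matrix of the map $x\mapsto(x,\ps{z}{x})$. It satisfies $\|M\|_{op}^2=m+1$. Let $\mathcal T$ send each point $x\in\mathbb T^m$ to
\[
Mx+\zeta\in\mathbb T^{m+1},\qquad\zeta\sim\mathcal N\big(0,\nu_0^2((m+1)I-MM^\top)\big),
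\]
with the same $z$ and independent $\zeta$ for all points.

If $x$ is uniform, the vector $x'$ of the first $m$ coordinates of its image is uniform and independent of $\zeta$. The last coordinate is $\ps{z}{x'}+\ps{(-z,1)}{\zeta}$. Since $M^\top(-z,1)=0$, the last term has variance $\nu_0^2(m+1)^2$. Hence $\mathcal T\mathsf U_m=\mathsf B$.

If the points follow $\mathsf L_m(\nu_0)$, their images are $[V,Vz]^\top a_i/q$ plus a noise $\mathcal N(0,\nu_0^2(m+1)I)$ independent of $(V,z)$. By (C6), $\mathcal T\mathsf L_m(\nu_0)$ is within $1/64$ of $\mathsf L_{m+1}(\nu_0\sqrt{m+1})$ in total variation.

Now apply the triangle inequality along the chain
\[
\mathsf B=\mathcal T\mathsf U_m,\qquad\mathcal T\mathsf L_m(\nu_0),\qquad\mathsf L_{m+1}(\nu_0\sqrt{m+1}),\qquad\mathsf U_{m+1}.
\]
It yields a test for $\mathrm{LWE}_d$ with advantage at least $(0.23-1/64)/(2m+1)\ge d^{-2}$.
\end{proof}

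\section{Tail inequalities and other classical results}\label{app:classical}

\begin{description}
\item[(C1)] \citep[Eq.~(3.5)]{LT91} If $Z$ is centered Gaussian in a separable Hilbert space, then $\Pb(\|Z\|>u)\le4\exp(-u^2/(8\E\|Z\|^2))$.

\item[(C2)] (Bounded differences; \citealp{BLM13}.) If $Z_1,\dots,Z_n$ are i.i.d.\ in a separable Hilbert space and $\|Z_i\|\le1$, then $\Pb(\|n^{-1}\sum_iZ_i-\E Z_1\|>n^{-1/2}+u)\le e^{-nu^2/2}$.

\item[(C3)] (Talagrand's inequality; \citealp{BLM13}.) Let $\Psi$ be convex and $L$-Lipschitz on $\R^N$, let $\varsigma$ be uniform on $\{-1,1\}^N$, and let $M$ be a median of $\Psi(\varsigma)$. Then $\Pb(|\Psi(\varsigma)-M|>u)\le4e^{-u^2/(16L^2)}$.

\item[(C4)] (Fano's inequality.) For probability measures $P,P'$ and any event $\mathcal E$, we have $P(\mathcal E)\log(1/P'(\mathcal E))\le KL(P,P')+\log2$.

\item[(C5)] \citep{JRT08} In random design regression with Gaussian noise, suppose that $F$ and given functions $f_1,\dots,f_N$ are bounded by $s$. Some estimator has risk at most $\min_a\|f_a-F\|_2^2+C(s,\sigma)(\log N)/n$.

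\item[(C6)] (Leftover hash lemma; \citealp{HILL99}.) Let $q$ be an odd prime. If $V\in\mathbb Z_q^{d\times m}$ and $z\in\{-1,1\}^m$ are independent and uniform, then $(V,Vz)$ is within $\frac12\sqrt{q^d2^{-m}}$ of the uniform law in total variation.
\end{description}

\begin{thebibliography}{99}\small

\bibitem[Adcock et~al.(2024)]{AGM24} B.~Adcock, M.~Griebel and G.~Maier. The sample complexity of learning Lipschitz operators with respect to Gaussian measures. arXiv preprint, 2024.

\bibitem[Adcock et~al.(2025)]{AMP25} B.~Adcock, G.~Maier and R.~Parhi. Towards sharp minimax risk bounds for operator learning. arXiv preprint, 2025.

\bibitem[Bach(2008)]{B08} F.~Bach. Consistency of the group Lasso and multiple kernel learning. \emph{J. Mach. Learn. Res.}, 2008.

\bibitem[Balasubramanian et~al.(2025)]{BMS25} K.~Balasubramanian, H.-G.~M\"uller and B.~Sriperumbudur. Functional linear and single-index models: a unified approach via Gaussian Stein identity. \emph{Bernoulli}, 2025.

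\bibitem[Bertin and Klutchnikoff(2021)]{BK21} K.~Bertin and N.~Klutchnikoff. Adaptive regression with Brownian path covariate. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 2021.

\bibitem[Biau et~al.(2010)]{BCG10} G.~Biau, F.~C\'erou and A.~Guyader. Rates of convergence of the functional $k$-nearest neighbor estimate. \emph{IEEE Trans. Inform. Theory}, 2010.

\bibitem[Boucheron et~al.(2013)]{BLM13} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem[Bruna et~al.(2021)]{BRST21} J.~Bruna, O.~Regev, M.~J.~Song and Y.~Tang. Continuous LWE. \emph{STOC}, 2021.

\bibitem[Chagny and Roche(2016)]{CR16} G.~Chagny and A.~Roche. Adaptive estimation in the functional nonparametric regression model. \emph{J. Multivariate Anal.}, 2016.

\bibitem[Chen et~al.(2011)]{CHM11} D.~Chen, P.~Hall and H.-G.~M\"uller. Single and multiple index functional regression models with nonparametric link. \emph{Ann. Statist.}, 2011.

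\bibitem[Derrida(1981)]{D81} B.~Derrida. Random-energy model: an exactly solvable model of disordered systems. \emph{Phys. Rev. B}, 1981.

\bibitem[Fan et~al.(2015)]{FJR15} Y.~Fan, G.~James and P.~Radchenko. Functional additive regression. \emph{Ann. Statist.}, 2015.

\bibitem[Ferraty and Vieu(2006)]{FV06} F.~Ferraty and P.~Vieu. \emph{Nonparametric Functional Data Analysis}. Springer, 2006.

\bibitem[Guo et~al.(2023)]{GLH23} X.~Guo, Y.~Li and T.~Hsing. Variable selection and minimax prediction in high-dimensional functional linear model. arXiv:2310.14419, 2023.

\bibitem[Gupte et~al.(2022)]{GVV22} A.~Gupte, N.~Vafa and V.~Vaikuntanathan. Continuous LWE is as hard as LWE \& applications to learning Gaussian mixtures. \emph{FOCS}, 2022.

\bibitem[H{\aa}stad et~al.(1999)]{HILL99} J.~H{\aa}stad, R.~Impagliazzo, L.~Levin and M.~Luby. A pseudorandom generator from any one-way function. \emph{SIAM J. Comput.}, 1999.

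\bibitem[Herold et~al.(2018)]{HKM18} G.~Herold, E.~Kirshanova and A.~May. On the asymptotic complexity of solving LWE. \emph{Des. Codes Cryptogr.}, 2018.

\bibitem[Juditsky et~al.(2008)]{JRT08} A.~Juditsky, P.~Rigollet and A.~Tsybakov. Learning by mirror averaging. \emph{Ann. Statist.}, 2008.

\bibitem[Klivans et~al.(2008)]{KOS08} A.~Klivans, R.~O'Donnell and R.~Servedio. Learning geometric concepts via Gaussian surface area. \emph{FOCS}, 2008.

\bibitem[Koltchinskii and Yuan(2010)]{KY10} V.~Koltchinskii and M.~Yuan. Sparsity in multiple kernel learning. \emph{Ann. Statist.}, 2010.

\bibitem[Ledoux and Talagrand(1991)]{LT91} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem[Li et~al.(2025)]{LZZ25} S.~Li, I.~Zadik and M.~Zampetakis. On the hardness of learning one hidden layer neural networks. \emph{ALT}, 2025.

\bibitem[Lou et~al.(2024)]{LBP24} M.~Lou, G.~Bresler and A.~Pananjady. Computationally efficient reductions between some statistical models. arXiv preprint, 2024.

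\bibitem[Mas(2012)]{M12} A.~Mas. Lower bound in regression for functional data by representation of small ball probabilities. \emph{Electron. J. Stat.}, 2012.

\bibitem[Meister(2016)]{M16} A.~Meister. Optimal classification and nonparametric regression for functional data. \emph{Bernoulli}, 2016.

\bibitem[Micciancio(2018)]{Mic18} D.~Micciancio. On the hardness of learning with errors with binary secrets. \emph{Theory Comput.}, 2018.

\bibitem[Nazarov(2003)]{N03} F.~Nazarov. On the maximal perimeter of a convex set in $\R^n$ with respect to a Gaussian measure. In \emph{Geometric Aspects of Functional Analysis}. Springer, 2003.

\bibitem[Novo et~al.(2021)]{NAV21} S.~Novo, G.~Aneiros and P.~Vieu. Sparse semiparametric regression when predictors are mixture of functional and high-dimensional variables. \emph{TEST}, 2021.

\bibitem[Ramsay and Silverman(2005)]{RS05} J.~Ramsay and B.~Silverman. \emph{Functional Data Analysis}. Springer, 2005.

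\bibitem[Regev(2009)]{Reg09} O.~Regev. On lattices, learning with errors, random linear codes, and cryptography. \emph{J. ACM}, 2009.

\bibitem[Roche(2019)]{R19} A.~Roche. Lasso in infinite dimension: application to variable selection in functional multivariate linear regression. arXiv:1903.12414, 2019.

\bibitem[Song et~al.(2021)]{SZB21} M.~J.~Song, I.~Zadik and J.~Bruna. On the cryptographic hardness of learning single periodic neurons. \emph{NeurIPS}, 2021.

\bibitem[Steinwart et~al.(2006)]{SHS06} I.~Steinwart, D.~Hush and C.~Scovel. An explicit description of the reproducing kernel Hilbert spaces of Gaussian RBF kernels. \emph{IEEE Trans. Inform. Theory}, 2006.

\end{thebibliography}

\end{document}
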